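\documentclass[twoside,11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\fA{\mathfrak{A}}
\def\ket#1{|{#1}\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cexp}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\textbf{A spherically complete ultrametric on all sectors\\ of an infinite tensor product}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lesniewski has shown that convergence exponents turn von Neumann's incomplete tensor products into a complete ultrametric space. Both the distance and the proof of completeness require product vectors. We extend the gauge-invariant form of this distance to all locally normal states of the quasi-local algebra, however entangled. The extension is constant on superselection sectors, and the resulting space of sectors is spherically complete, a property stronger than completeness. The proof glues states along a coherent superposition of cuts, and also shows that every state is at distance zero from a pure one. We then determine the isometry type of this space, and of Lesniewski's two spaces, for factors of arbitrary dimension: all three are the same explicit Hahn space. For separable factors this space contains every ultrametric space of diameter at most one and cardinality at most that of the continuum. The product sectors form a closed, nowhere dense subspace, and every sector has a nearest product sector. Finally, short-range interacting dynamics acts by isometries, and we give a sharp bound on the separation of two branches that evolve under different interactions.
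\end{abstract}

\section{Introduction}

Von Neumann's memoir \cite{vN39} splits the infinite tensor product of Hilbert spaces $\cH_1,\cH_2,\ldots$ into orthogonal incomplete tensor products. Two sequences of unit vectors $\varphi,\psi$ generate the same summand when $\sum_j|\langle\varphi_j,\psi_j\rangle-1|$ converges. They generate equivalent representations of the quasi-local algebra $\fA$ when $\sum_j(1-|\langle\varphi_j,\psi_j\rangle|)$ converges. Lesniewski \cite{L26a} observed that the convergence exponents $d$ and $\tilde d$ of these series are pseudo-ultrametrics. His main theorem is that the associated metric spaces $(\widetilde\Gamma,d)$ and $(\widetilde\Gamma_w,\tilde d)$ are complete. He interprets $\tilde d$ as the rate at which two branches of a wave function decohere, and a sequel \cite{L26b} transfers the construction to consistent histories with product records.

These results concern product states. But $\fA$ has many sectors that contain no product state, and an interaction between sites does not preserve the product form. The obvious extensions of $\tilde d$, by the decay rate of the fidelity or the growth rate of a transport distance, are not constant on sectors (Example \ref{naiveEx}).

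In this paper we extend $\tilde d$ to all states. Let $\partial_jH$ be the distance from an operator $H$ to the operators that act trivially on site $j$. We test states against the operators $H$ on the first $N$ sites which satisfy
\begin{equation*}
\|H\|\leq1,\qquad \sum_j(\partial_jH)^2\leq N^{-q}.
\end{equation*}
The distance $D(\omega,\omega')$ is the infimum of the exponents $q>0$ for which these tests fail to distinguish $\omega$ from $\omega'$ as $N\to\infty$. We show that $D$ is a pseudo-ultrametric (Lemma \ref{basicLem}), that it is constant on sectors (Lemma \ref{sectorLem}), and that it equals $\tilde d$ on product sectors (Proposition \ref{prodProp}).

The main result is Theorem \ref{mainThm}. It states that the space $(\widetilde\Omega,D)$ of all sectors, modulo distance zero, is \emph{spherically complete}: every decreasing sequence of closed balls has a common point, whether or not the radii tend to zero. The same holds for $\widetilde\Gamma$ and $\widetilde\Gamma_w$. For these two spaces the block pasting of \cite{L26a} can be adapted. For general states it fails even for a constant sequence, because a cut destroys correlations (Example \ref{cutEx}). Our substitute, Lemma \ref{glueLem}, places each cut in a superposition of widely separated positions and stores all auxiliary systems on a sparse set of sites.

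Spherical completeness allows us to identify the spaces. Theorem \ref{typeThm} shows that all three are isometric to one Hahn space, and computes a complete isometry invariant from the dimensions of the $\cH_j$. Theorem \ref{dynThm} shows that short-range dynamics preserves $D$, and bounds the branching that it can produce.

The quantity $\partial_jH$ is that of De Palma, Marvian, Trevisan and Lloyd \cite{DMTL21}, and its $\ell^2$ norm is familiar from classical concentration theory \cite{McD89,M96,CCR26}. The abstract description of spherically complete spaces that we use is also known \cite{DLPS15}. Section \ref{discSec} says more about these debts.

Three limitations should be stated. Like $d$ and $\tilde d$, the distance $D$ refers to a fixed enumeration of the sites. We do not claim that it is the only possible extension of $\tilde d$. And we do not extend $d$, since states do not see the phases on which it depends.

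Section \ref{setSec} fixes notation, and Section \ref{ultraSec} constructs $D$. Spherical completeness is proved in Section \ref{sphSec}, the isometry type is found in Section \ref{typeSec}, and dynamics is treated in Section \ref{dynSec}.

\section{\label{setSec}Sectors of an infinite tensor product}

Let $\cH_j$, $j\in\bN=\{1,2,\ldots\}$, be complex Hilbert spaces with $\dim\cH_j\geq2$. The dimensions may be arbitrary cardinals. The convergence exponent of a bounded sequence $a=(a_j)$ of nonnegative numbers is
\begin{equation}\label{expDef}
\cexp(a)=\inf\Big\{p\geq0:\:\sum_j\frac{a_j}{j^p}<\infty\Big\}=\limsup_{N\to\infty}\frac{\log^+\sum_{j\leq N}a_j}{\log N}\,;
\end{equation}
see \cite[Section 3]{L26a} for the second equality. For $T\subset\bN$ we write $\cexp(T)$ for the exponent of its indicator function.

Each of von Neumann's classes contains a sequence of unit vectors, and we use only such sequences. Put
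\begin{equation*}
d(\varphi,\psi)=\cexp\big(\{|\langle\varphi_j,\psi_j\rangle-1|\}_j\big),\qquad
\tilde d(\varphi,\psi)=\cexp\big(\{1-|\langle\varphi_j,\psi_j\rangle|\}_j\big).
\end{equation*}
By \cite[Sections 3 and 4]{L26a}, these are pseudo-ultrametrics with values in $[0,1]$. Identifying sequences at distance zero gives the spaces $(\widetilde\Gamma,d)$ and $(\widetilde\Gamma_w,\tilde d)$.

For a finite set $F\subset\bN$, let $\cH_F=\bigotimes_{j\in F}\cH_j$ and $\fA_F=\mathrm B(\cH_F)$. Elements of these algebras are called \emph{local}. For infinite $T$, let $\fA_T$ be the norm closure of the union of the $\fA_F$ with $F\subset T$ finite. We write $\fA=\fA_\bN$ and $\fA_N=\fA_{\{1,\ldots,N\}}$.

A \emph{state} will always be a locally normal state of $\fA$, that is, one given by a density matrix on each $\cH_F$. This is no restriction when the factors are finite dimensional. Let $\cS$ be the set of states. A \emph{sector} is a class of pure states with unitarily equivalent GNS representations, and $\Omega$ is the set of sectors. Local operators act irreducibly on an incomplete tensor product \cite{vN39}. Hence a sequence $\varphi$ of unit vectors defines a pure state $\omega_\varphi$, and so does any product of unit vectors over a partition of $\bN$ into finite sets. The sectors of the states $\omega_\varphi$ are the \emph{product sectors}.

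For a local operator $H$, set
\begin{equation}\label{lipDef}
\partial_jH=\inf\big\{\|H-K\|:\:K\in\fA_{\bN\setminus\{j\}}\big\},\qquad
L(H)=\Big(\sum_j(\partial_jH)^2\Big)^{1/2}.
\end{equation}
Each $\partial_j$ is a seminorm bounded by the operator norm. It vanishes on $\fA_N$ if $j>N$.

\begin{lemma}\label{eraseLem}
Let $H\in\fA_N$, and let $F\subset\bN$ be finite. There is $H_F\in\fA_{\{1,\ldots,N\}\setminus F}$ with $\|H_F\|\leq\|H\|$ and
\begin{equation}\label{eraseEq}
\|H-H_F\|\leq2\sum_{j\in F}\partial_jH\leq2\,|F|^{1/2}L(H).
\end{equation}
In particular, for every $A\in\fA_F$,
\begin{equation}\label{commEq}
\|[A,H]\|\leq4\,\|A\|\sum_{j\in F}\partial_jH.
\end{equation}
\end{lemma}
\begin{proof}
Fix a unit vector in each $\cH_j$, and let $E_j$ be the partial expectation in this vector. The $E_j$ are commuting contractions of $\fA$, and $E_j$ projects onto $\fA_{\bN\setminus\{j\}}$. For $K$ in that algebra, $H-E_jH=(H-K)-E_j(H-K)$. Thus $\|H-E_jH\|\leq2\partial_jH$. Put $H_F=(\prod_{j\in F}E_j)H$. A telescoping sum and the Schwarz inequality give \eqref{eraseEq}. Since $A$ commutes with $H_F$, \eqref{commEq} follows.
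\end{proof}

\section{\label{ultraSec}Ultrametric topology on all sectors}

For $q>0$, $N\in\bN$ and $\omega,\omega'\in\cS$, define
\begin{equation*}
\begin{split}
\cT_N^q&=\big\{H\in\fA_N:\:\|H\|\leq1,\ L(H)^2\leq N^{-q}\big\},\\
\delta_N^q(\omega,\omega')&=\sup\big\{|\omega(H)-\omega'(H)|:\:H\in\cT^q_N\big\},
\end{split}
\end{equation*}
and
\begin{equation}\label{DDef}
D(\omega,\omega')=\inf\big\{q>0:\:\lim_{N\to\infty}\delta^q_N(\omega,\omega')=0\big\}.
\end{equation}
The quantity $\delta_N^q$ is a seminorm of $\omega-\omega'$, and it is nonincreasing in $q$. Therefore $\delta_N^q(\omega,\omega')\to0$ for every $q>D(\omega,\omega')$.

\begin{lemma}\label{basicLem}
\begin{itemize}
\item[(i)] If $\omega$ and $\omega'$ agree on $\fA_{\bN\setminus T}$, then $D(\omega,\omega')\leq\cexp(T)$.
\item[(ii)] $D$ is a pseudo-ultrametric on $\cS$ with values in $[0,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
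For (i), let $F=T\cap[1,N]$. The two states agree on $H_F$, so \eqref{eraseEq} gives $\delta_N^q(\omega,\omega')\leq4|F|^{1/2}N^{-q/2}$. By \eqref{expDef}, this tends to zero if $q>\cexp(T)$.

Taking $T=\bN$ shows that $D\leq1$. Symmetry and $D(\omega,\omega)=0$ are clear. If $q$ exceeds both $D(\omega,\omega')$ and $D(\omega',\omega'')$, then
\begin{equation*}
\delta^q_N(\omega,\omega'')\leq\delta^q_N(\omega,\omega')+\delta^q_N(\omega',\omega'')\to0.
\end{equation*}
This is the strong triangle inequality.
\end{proof}

\begin{lemma}\label{sectorLem}
If $\omega$ and $\omega'$ are quasi-equivalent factor states, then $D(\omega,\omega')=0$. In particular, $D$ defines a pseudo-ultrametric on $\Omega$.
\end{lemma}
\begin{proof}
Let $\pi$ be the GNS representation of $\omega$. Both states extend to normal states of the factor $\pi(\fA)''$. Fix $q>0$ and an arbitrary sequence $H_N\in\cT_N^q$. Since $\partial_jH_N\leq N^{-q/2}$, \eqref{commEq} gives $\|[A,H_N]\|\to0$ for every local $A$.

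Every $\sigma$-weak cluster point of the bounded sequence $K_N=\pi(H_N)-\omega(H_N)I$ therefore lies in the center of $\pi(\fA)''$, and is a scalar. This scalar is zero, since $\omega(K_N)=0$. By compactness, $K_N\to0$ $\sigma$-weakly, and so $\omega'(H_N)-\omega(H_N)\to0$. The sequence was arbitrary, so $\delta_N^q(\omega,\omega')\to0$.
\end{proof}

We write $\widetilde\Omega$ for the quotient of $\Omega$ by the relation $D=0$. The next result computes $D$ on product states. It allows blocks of bounded length, for later use.

\begin{proposition}\label{prodProp}
Let $B_1,B_2,\ldots$ be a partition of $\bN$ into consecutive nonempty intervals of length at most $b$, and let $T\subset\bN$. Suppose that the restrictions of $\omega$ and $\omega'$ to the sites in $\bigcup_{k\in T}B_k$ are $\bigotimes_{k\in T}\rho_k$ and $\bigotimes_{k\in T}\sigma_k$, where $\rho_k,\sigma_k$ are density matrices on $\cH_{B_k}$. Put $\theta_k=\|\rho_k-\sigma_k\|_1$ for $k\in T$, and $\theta_k=0$ otherwise. Then
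\begin{equation}\label{prodEq}
D(\omega,\omega')\geq\cexp\big(\{\theta_k^2\}_k\big),
\end{equation}
with equality if $T=\bN$. In particular, $D(\omega_\varphi,\omega_\psi)=\tilde d(\varphi,\psi)$.
\end{proposition}
\begin{proof}
Write $\Sigma_K=\sum_{k\leq K}\theta_k^2$ and $p=\cexp(\{\theta_k^2\})$.

Let $0<q<q'<p$. There are infinitely many $K$ with $\Sigma_K\geq K^{q'}$. For such $K$, set $X_k=\mathrm{sgn}(\rho_k-\sigma_k)\in\fA_{B_k}$ and
\begin{equation*}
Y=\frac{\pi}{\Sigma_K}\sum_{k\in T,\,k\leq K}\theta_kX_k,\qquad H=e^{iY}\in\fA_{bK}.
\end{equation*}
The terms of $Y$ commute, so omitting the $k$-th term changes $H$ by at most $\pi\theta_k/\Sigma_K$ in norm. This bounds $\partial_jH$ for $j\in B_k$. Hence $L(H)^2\leq b\pi^2/\Sigma_K$, and $H\in\cT^q_{bK}$ when $K$ is large.

Since $\tr((\rho_k-\sigma_k)X_k)=\theta_k$, we have $\omega(Y)-\omega'(Y)=\pi$. In either state the terms of $Y$ are independent, so $Y$ has variance at most $\pi^2/\Sigma_K$. Thus $|\omega(H)-e^{i\omega(Y)}|\leq\pi\Sigma_K^{-1/2}$, and likewise for $\omega'$. We obtain
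\begin{equation*}
\delta^q_{bK}(\omega,\omega')\geq2-2\pi\Sigma_K^{-1/2}
\end{equation*}
for infinitely many $K$, which proves \eqref{prodEq}.

Now let $T=\bN$ and $H\in\fA_N$. On the first $N$ blocks, the difference of the two states is the sum over $k\leq N$ of
\begin{equation*}
\Delta_k=\sigma_1\otimes\cdots\otimes\sigma_{k-1}\otimes(\rho_k-\sigma_k)\otimes\rho_{k+1}\otimes\cdots\otimes\rho_N.
\end{equation*}
Here $\|\Delta_k\|_1=\theta_k$ and $\tr(\Delta_kH_{B_k})=0$. By \eqref{eraseEq} and the Schwarz inequality,
\begin{equation*}
|\omega(H)-\omega'(H)|\leq2\sum_{k\leq N}\theta_k\sum_{j\in B_k}\partial_jH\leq2\,(b\Sigma_N)^{1/2}L(H).
\end{equation*}
So $\delta^q_N(\omega,\omega')\to0$ for $q>p$, and equality holds.

For $\omega_\varphi$ and $\omega_\psi$, take $b=1$. Then $\theta_j^2=4(1-|\langle\varphi_j,\psi_j\rangle|^2)$, which lies between $4$ and $8$ times $1-|\langle\varphi_j,\psi_j\rangle|$.
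\end{proof}

We may therefore regard $(\widetilde\Gamma_w,\tilde d)$ as a subspace of $(\widetilde\Omega,D)$.

\begin{example}\label{naiveEx}
Two simpler definitions fail. For qubits, consider $\Phi_0=\ket{000\ldots}$, $\Phi_1=\ket{111\ldots}$ and
\begin{equation*}
\Psi=\sum_{n\geq0}c_n\ket{1^n000\ldots},\qquad\text{where}\quad\sum_{n\geq N}c_n^2=\frac1{\log(N+e)}\,.
\end{equation*}
The vector $\Psi$ lies in the sector of $\Phi_0$, which is at distance $1$ from that of $\Phi_1$. Yet the squared fidelity of $\Psi$ and $\Phi_1$ on the first $N$ sites is $1/\log(N+e)$. The exponent of fidelity decay is thus zero for this pair, and is not an invariant of sectors.

Next, let $Q_N$ count the ones among the first $N$ sites. The operator $N^{-(1+q)/2}Q_N$ satisfies $L^2\leq N^{-q}$. Its expectations in $\Psi$ and $\Phi_0$ differ by at least $N^{(1-q)/2}/\log(N+e)$. Without the condition $\|H\|\leq1$, two vectors of one sector would therefore be at distance $1$.
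\end{example}

\begin{example}
Let all factors be equal, and let $\omega\neq\omega'$ be shift-invariant states. Choose a local contraction $A$ with $\omega(A)\neq\omega'(A)$, and let $H_N$ be the average of those translates of $A$ that lie in $\fA_N$. Then $\partial_jH_N=O(1/N)$ uniformly in $j$, so $L(H_N)^2=O(1/N)$. The difference $\omega(H_N)-\omega'(H_N)$ is a nonzero constant. Hence $D(\omega,\omega')=1$.
\end{example}

\section{\label{sphSec}Spherical completeness}

We write $\bar B(x,r)$ and $B(x,r)$ for closed and open balls. In a pseudo-ultrametric space with distance $\varrho$, spherical completeness follows from this property: whenever points $x_n$ and numbers $r_n\geq0$ satisfy
\begin{equation}\label{chainEq}
\varrho(x_n,x_k)\leq r_k\qquad\text{for all }n\geq k,
\end{equation}
there is a point $x$ with $\varrho(x,x_k)\leq r_k$ for all $k$. A Cauchy sequence satisfies \eqref{chainEq} with $r_k\to0$, so this property also implies completeness.

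For product sectors, the block argument of \cite{L26a} needs only a different set of test exponents. The following lemma does not use the assumption $\dim\cH_j\geq2$.

\begin{lemma}\label{prodSphLem}
The spaces $(\widetilde\Gamma,d)$ and $(\widetilde\Gamma_w,\tilde d)$ are spherically complete.
\end{lemma}
\begin{proof}
Let $a(x,y)$ denote $|\langle x,y\rangle-1|$ in the first case and $1-|\langle x,y\rangle|$ in the second. Suppose that the sequences $\varphi_n$ satisfy \eqref{chainEq}. Choose $J_1<J_2<\cdots$ so that
\begin{equation*}
\sum_{j\geq J_n}\frac{a(\varphi_{n,j},\varphi_{k,j})}{j^{r_k+1/m}}\leq2^{-n}\qquad\text{for all }k,m\leq n.
\end{equation*}
This is possible because each of these finitely many series converges. Let $\varphi_j=\varphi_{n,j}$ for $J_n\leq j<J_{n+1}$, with arbitrary unit vectors for $j<J_1$. For fixed $k$ and $m$, the $n$-th block contributes at most $2^{-n}$ to $\sum_jj^{-r_k-1/m}a(\varphi_j,\varphi_{k,j})$ once $n\geq\max(k,m)$. So the series converges for every $m$, and $\varphi$ is within $r_k$ of $\varphi_k$.
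\end{proof}

\begin{example}\label{cutEx}
For general states this method fails, whatever cuts are chosen. Let $\omega$ be the equal mixture of the states of $\Phi_0$ and $\Phi_1$ in Example \ref{naiveEx}. Pasting the constant sequence $\omega,\omega,\ldots$ produces the tensor product $\omega'$ of the restrictions of $\omega$ to the blocks. At a cut $J$, let $H$ be the product of the averages of the Pauli matrix $\sigma_z$ over $[1,J)$ and over $[J,2J)$. Then $L(H)^2=O(1/J)$, $\omega(H)=1$ and $\omega'(H)=0$. Thus $D(\omega,\omega')=1$.
\end{example}

An observer of $N$ sites can notice a cut only if it lies between a small power of $N$ and $N$. If the cut is chosen at random among $n$ widely separated positions, this happens with probability at most $1/n$, for every $N$. The next lemma makes this choice coherently, so that the resulting state is pure.

\begin{lemma}\label{glueLem}
Let $\omega_1,\omega_2,\ldots\in\cS$ and $M_1,M_2,\ldots\in\bN$. There are a pure state $\omega$ and, for all large $N$, an integer $n=n(N)\geq2$ and a number $s_N\in[0,1]$, such that $n(N)\to\infty$, $N\geq M_{n(N)}$, and
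\begin{equation}\label{glueEq}
\lim_{N\to\infty}\delta^q_N\big(\omega,\;s_N\omega_{n}+(1-s_N)\omega_{n-1}\big)=0\qquad\text{for every }q>0.
\end{equation}
\end{lemma}
\begin{proof}
\textit{Step 1 (the cuts).} Choose integers $t_{n,i}$, for $n\geq1$ and $0\leq i\leq n$, with
\begin{equation*}
t_{1,0}=0,\qquad t_{n+1,0}=t_{n,n},\qquad t_{n,1}\geq M_n,\qquad t_{n,i}>(t_{n,i-1})^n\quad(1\leq i\leq n).
\end{equation*}
The set $S=\{2,4,8,\ldots\}$ is reserved for auxiliary systems. The remaining sites are partitioned into the finite zones $Z_n=(t_{n,0},t_{n,n}]\setminus S$.

\smallskip\noindent\textit{Step 2 (reduction to finite dimensions).} For each $n$, approximate the density matrix of $\omega_n$ on $Z_n\cup Z_{n+1}$, within $1/n$ in trace norm, by a density matrix $\rho_n$ supported in a tensor product of finite dimensional subspaces of the factors. Each site occurs for at most two values of $n$, so one finite dimensional subspace $\cV_j\subset\cH_j$ serves for both. Put $\cK_n=\bigotimes_{j\in Z_n}\cV_j$. Then $\rho_n$ acts on $\cK_n\otimes\cK_{n+1}$.

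\smallskip\noindent\textit{Step 3 (the pure state).} For each $n$ we use three auxiliary spaces: a copy $\cK'_n$ of $\cK_n$, a space $\cR_n$ of dimension $\operatorname{rank}\rho_n$, and a control space $\cC_n=\bC^n$ with basis $\ket1,\ldots,\ket n$. All are finite dimensional. Since $S$ is infinite and $\dim\cH_j\geq2$, we can partition $S$ into finite sets $F$, one for each auxiliary space, and realize that space inside $\cH_F$.

Let $\xi_n\in\cK'_n\otimes\cK_{n+1}\otimes\cR_n$ be a purification of $\rho_n$, with $\cK'_n$ taking the place of $\cK_n$. Let $\xi_0\in\cK_1$ be any unit vector, and let $u_n=n^{-1/2}\sum_{i=1}^n\ket i\in\cC_n$. These vectors occupy disjoint finite sets of sites which cover $\bN$. Their product defines a pure state $\eta$.

Define a unitary $V_n$ on $\cC_n\otimes\cK_n\otimes\cK_n'$ as follows. When the control is $\ket i$, it exchanges the factor $\cV_j$ with its copy for every $j\in Z_n$ with $j>t_{n,i}$. Extend $V_n$ by the identity on the orthogonal complement, so that it becomes a local unitary. The $V_n$ have disjoint supports. Hence
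\begin{equation*}
\alpha(A)=\lim_{m\to\infty}(V_1\cdots V_m)^\ast A\,(V_1\cdots V_m)
\end{equation*}
is an automorphism of $\fA$, implemented on each $\fA_N$ by a local unitary. The state $\omega=\eta\circ\alpha$ is therefore pure and locally normal.

\smallskip\noindent\textit{Step 4 (its marginals).} Operators supported outside $S$ act trivially on the controls. In their expectations, the controls thus behave as independent random variables $c_n$, uniform on $\{1,\ldots,n\}$. Given these values, a site $j\in Z_n$ carries the $j$-th factor of $\xi_{n-1}$ if $j\leq t_{n,c_n}$, and the $j$-th factor of $\xi_n$ otherwise. So the conditional state of the sites
\begin{equation}\label{blockEq}
(t_{n,c_n},\,t_{n+1,c_{n+1}}]\setminus S
\end{equation}
is the corresponding marginal of $\rho_n$.

\smallskip\noindent\textit{Step 5 (the estimate).} For large $N$, let $t_{n,i}$, with $1\leq i\leq n$, be the last cut strictly below $N$. This defines $n=n(N)$. Clearly $n(N)\to\infty$ and $N\geq M_n$. Consider the window
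\begin{equation*}
W=(t_{n,i-1},N]\setminus S.
\end{equation*}
If $c_n<i$, then $W$ lies in the set \eqref{blockEq}, because $N\leq t_{n+1,1}$. If $c_n>i$, then $N\leq t_{n,i+1}\leq t_{n,c_n}$, and $W$ lies in the set \eqref{blockEq} with $n-1$ in place of $n$. The remaining case $c_n=i$ has probability $1/n$. Put $s_N=i/n$ and $\sigma_N=s_N\omega_n+(1-s_N)\omega_{n-1}$. By Steps 2 and 4,
\begin{equation*}
\big\|(\omega-\sigma_N)|_{\fA_W}\big\|\leq\frac2n+\frac1{n-1}\leq\frac4n\,.
\end{equation*}
The set $F=[1,N]\setminus W$ has at most $N^{1/n}+\log_2N$ elements, since $(t_{n,i-1})^n<N$. Replacing $H\in\cT^q_N$ by $H_F\in\fA_W$ and using \eqref{eraseEq}, we find
\begin{equation*}
\delta_N^q(\omega,\sigma_N)\leq\frac4n+4\,\big(N^{1/n}+\log_2N\big)^{1/2}N^{-q/2}.
\end{equation*}
As $n(N)\to\infty$, this tends to zero for every $q>0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{mainThm}
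The distance $D$ is a pseudo-ultrametric on the set of all states. It is constant on sectors, and equals $\tilde d$ on product sectors. Every state is at distance zero from a pure state, so $\widetilde\Omega$ is also the quotient of $\cS$ by $D=0$. The ultrametric spaces $(\widetilde\Omega,D)$, $(\widetilde\Gamma_w,\tilde d)$ and $(\widetilde\Gamma,d)$ are spherically complete.
\end{theorem}
\begin{proof}
The first two assertions were proved in Section \ref{ultraSec}, and Lemma \ref{prodSphLem} covers $\widetilde\Gamma_w$ and $\widetilde\Gamma$. Applied to a constant sequence, Lemma \ref{glueLem} gives a pure state at distance zero from any given state.

Suppose that states $\omega_n$ and radii $r_n$ satisfy \eqref{chainEq}. Choose $M_n$ so large that
\begin{equation*}
\delta_N^{r_k+1/m}(\omega_l,\omega_k)\leq\frac1n\qquad\text{whenever }N\geq M_n,\quad k\leq l\leq n,\quad m\leq n.
\end{equation*}
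Let $\omega$ be the pure state given by Lemma \ref{glueLem}, and let $\sigma_N$ be the convex combination in \eqref{glueEq}. Fix $k$ and $m$, and put $q=r_k+1/m$. Once $n(N)>\max(k,m)$, convexity gives $\delta^q_N(\sigma_N,\omega_k)\leq1/n(N)$. Therefore
\begin{equation*}
\delta^q_N(\omega,\omega_k)\leq\delta^q_N(\omega,\sigma_N)+\frac1{n(N)}\to0.
\end{equation*}
Letting $m\to\infty$ yields $D(\omega,\omega_k)\leq r_k$ for every $k$.
\end{proof}

The distance $e(\omega)=\inf_\varphi D(\omega,\omega_\varphi)$ from a state to the product sectors shows how much has been added to $\widetilde\Gamma_w$.

\begin{corollary}\label{nearCor}
The infimum defining $e(\omega)$ is always attained, and $e$ takes every value in $[0,1]$. The subspace $\widetilde\Gamma_w$ is closed and nowhere dense in $\widetilde\Omega$.
\end{corollary}
\begin{proof}
Choose $\varphi_n$ so that $r_n=D(\omega,\omega_{\varphi_n})$ decreases to $e(\omega)$. Then \eqref{chainEq} holds for $\tilde d$, and the point given by Lemma \ref{prodSphLem} attains the infimum. In particular, $\widetilde\Gamma_w$ is closed.

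Let $0<r\leq1$ and $T=\{\lfloor m^{1/r}\rfloor:m\in\bN\}$, so that $\cexp(T)=r$. Given $\omega$, form $\omega'$ by placing each pair of sites $\{2k-1,2k\}$, $k\in T$, in a Bell vector, and keeping the restriction of $\omega$ to the other sites. Lemma \ref{basicLem} gives $D(\omega,\omega')\leq r$. The squared overlap of a Bell vector with a product vector is at most $1/2$. So when $\omega'$ is compared with any $\omega_\varphi$ in Proposition \ref{prodProp}, we have $\theta_k^2\geq2$ for $k\in T$. Hence $e(\omega')\geq r$, with equality if $\omega$ is a pure product state. Since $\omega$ is arbitrary and $r$ may be arbitrarily small, $\widetilde\Gamma_w$ has empty interior.
\end{proof}

\section{\label{typeSec}The isometry type}

Let $\kappa(r)\geq2$, $r\in(0,1]$, be cardinals, regarded as sets of ordinals. The \emph{Hahn space} $\mathbf H(\kappa)$ consists of the functions $f\in\prod_r\kappa(r)$ whose support $\{r:f(r)\neq0\}$ contains no strictly increasing infinite sequence. Its ultrametric is
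\begin{equation*}
\varrho(f,g)=\max\{r:\:f(r)\neq g(r)\},\qquad f\neq g.
\end{equation*}
In an ultrametric space, a closed ball of radius $r$ is a disjoint union of open balls of radius $r$. We call their number its \emph{degree} at $r$. The next lemma is a form of known results of Fe\u{\i}nberg and of Delhomm\'e, Laflamme, Pouzet and Sauer; see \cite{DLPS15}. We include a short proof.

\begin{lemma}\label{hahnLem}
Let $X$ be a nonempty ultrametric space of diameter at most $1$. If, for each $r\in(0,1]$, all closed balls of radius $r$ have degree at most $\kappa(r)$, then $X$ embeds isometrically in $\mathbf H(\kappa)$. If they have degree exactly $\kappa(r)$ and $X$ is spherically complete, then $X$ is isometric to $\mathbf H(\kappa)$.
\end{lemma}
\begin{proof}
Well-order $X$. For each $r$ and each closed ball of radius $r$, label its open balls of radius $r$ injectively by elements of $\kappa(r)$. Use all the labels if the degree is $\kappa(r)$, and give the label $0$ to the open ball containing the least point. Let $f_x(r)$ be the label of $B(x,r)$ in $\bar B(x,r)$.

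If $r<r'$ and $f_x(r')\neq0$, then the least point of $\bar B(x,r')$ lies outside $\bar B(x,r)$, and so strictly precedes the least point of $\bar B(x,r)$. Thus the support of $f_x$ contains no strictly increasing infinite sequence. If $x,y$ are at distance $r>0$, then $f_x$ and $f_y$ agree above $r$ and differ at $r$. So $x\mapsto f_x$ is an isometric embedding.

Under the second hypothesis, let $f\in\mathbf H(\kappa)$. Choose $x_n$ with $r_n=\varrho(f_{x_n},f)$ decreasing to $r=\inf_x\varrho(f_x,f)$. The balls $\bar B(x_n,r_n)$ are nested, and a common point $z$ satisfies $\varrho(f_z,f)=r$. If $r>0$, some $y\in\bar B(z,r)$ has $f_y(r)=f(r)$. Then $\varrho(f_y,f)<r$, a contradiction. Hence $f=f_z$.
\end{proof}

To compute the degrees of our spaces, define for $r\in(0,1]$
\begin{equation}\label{kappaDef}
\lambda(r)=\min\big\{\lambda\text{ a cardinal}:\:\cexp(\{j:\dim\cH_j>\lambda\})<r\big\},\qquad\kappa(r)=\lambda(r)^{\aleph_0}.
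\end{equation}
Since $\cexp(\bN)=1$, we have $\lambda(r)\geq2$.

\begin{lemma}\label{degLem}
In each of $\widetilde\Gamma$, $\widetilde\Gamma_w$ and $\widetilde\Omega$, every closed ball of radius $r\in(0,1]$ has degree $\kappa(r)$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda(r)$. By Theorem \ref{mainThm}, we may represent points of $\widetilde\Omega$ by arbitrary states.

\smallskip\noindent\textit{Step 1 (upper bound).} Two sequences, or two states, that agree outside $\{j:\dim\cH_j>\lambda\}$ are at distance less than $r$. A finite tensor product of the remaining factors has at most $\lambda^{\aleph_0}$ vectors. A sequence or a state on these factors is determined by countably many such vectors. So there are at most $\lambda^{\aleph_0}$ open balls of radius $r$.

\smallskip\noindent\textit{Step 2 (choice of dimensions).} We find cardinals $\mu_n\geq2$ with $\prod_n\mu_n\geq\lambda^{\aleph_0}$, such that each set $A_n=\{j:\dim\cH_j\geq\mu_n\}$ has exponent at least $r$. Let $\mu$ be the supremum of $1$ and of those dimensions that are less than $\lambda$.

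If $\mu<\lambda$, take $\mu_n=\lambda$. Then $A_n=\{j:\dim\cH_j>\mu\}$, and the minimality of $\lambda$ gives $\cexp(A_n)\geq r$.

If $\mu=\lambda$, choose cardinals $2\leq\mu_n<\lambda$ increasing to $\lambda$. Minimality again gives $\cexp(A_n)\geq r$. The product of the $\mu_n$ over any infinite set of indices is at least $\lambda$. Splitting $\bN$ into infinitely many infinite sets gives $\prod_n\mu_n\geq\lambda^{\aleph_0}$.

\smallskip\noindent\textit{Step 3 (choice of sites).} Let $p_i=r(1-2^{-i})$, and let $\nu:\bN\to\bN$ take every value infinitely often. The series $\sum_{j\in A_{\nu(i)}}j^{-p_i}$ diverges, and its terms are at most $1$. We can therefore choose disjoint finite sets $F_i\subset A_{\nu(i)}$ with
\begin{equation*}
1\leq\sum_{j\in F_i}j^{-p_i}\leq2,\qquad(\min F_i)^{p_i-r}\leq2^{-i}.
\end{equation*}
Put $T_n=\bigcup_{\nu(i)=n}F_i$ and $T=\bigcup_nT_n$. Then $\sum_{j\in T}j^{-r}\leq\sum_i2^{1-i}<\infty$, while $\sum_{j\in T_n}j^{-p}=\infty$ for every $p<r$. So every nonempty union of sets $T_n$ has exponent exactly $r$.

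\smallskip\noindent\textit{Step 4 (lower bound).} For $j\in T_n$, choose orthonormal vectors $e_{j,\beta}\in\cH_j$, $\beta<\mu_n$. Fix a sequence or a state as the center of the ball. For $g\in\prod_n\mu_n$, keep the center outside $T$, and place each site $j\in T_n$ in the vector $e_{j,g(n)}$. The resulting point is within $\cexp(T)=r$ of the center.

If $g\neq g'$, the two points have orthogonal components on a nonempty union of sets $T_n$, and agree elsewhere. Their distance is $r$. This follows from the definitions for $d$ and $\tilde d$, and from Lemma \ref{basicLem} and Proposition \ref{prodProp} for $D$. Hence the degree is at least $\lambda^{\aleph_0}$.
\end{proof}

\begin{theorem}\label{typeThm}
Each of $(\widetilde\Gamma,d)$, $(\widetilde\Gamma_w,\tilde d)$ and $(\widetilde\Omega,D)$ is isometric to $\mathbf H(\kappa)$, with $\kappa$ given by \eqref{kappaDef}. Two families of Hilbert spaces give isometric spaces if and only if their functions $\kappa$ coincide.

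If all $\cH_j$ are separable, then $\kappa\equiv2^{\aleph_0}$. In this case the isometry type depends neither on the dimensions nor on the enumeration, and each of the three spaces contains an isometric copy of every ultrametric space of diameter at most $1$ and cardinality at most $2^{\aleph_0}$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{mainThm} and Lemmas \ref{hahnLem} and \ref{degLem}. Isometries preserve degrees, which gives the second. For separable factors, $2\leq\lambda(r)\leq\aleph_0$, so $\kappa(r)=2^{\aleph_0}$. The embedding statement is then the first part of Lemma \ref{hahnLem}.
\end{proof}

\begin{remark}
These isometries rely on a well-ordering and are not canonical. The natural inclusion of $\widetilde\Gamma_w$ in $\widetilde\Omega$ is never onto, by Corollary \ref{nearCor}.
\end{remark}

\section{\label{dynSec}Interacting dynamics}

An \emph{interaction} is a family $h$ of self-adjoint operators $h_X\in\fA_X$, indexed by the nonempty finite sets $X\subset\bN$. We call it \emph{short-range} if there are constants $b$ and $R>1$ such that
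\begin{equation}\label{shortEq}
\sup_j\sum_{X\ni j}|X|\,\|h_X\|\leq b,\qquad h_X=0\ \text{ unless }\ \max X\leq R\min X.
\end{equation}
This includes every uniformly bounded finite-range interaction on a lattice $\bZ^\nu$ whose sites are enumerated by nondecreasing distance from the origin. Put $h^M=\sum_{X\subset[1,M]}h_X$ and $\tau_t^M(H)=e^{ith^M}He^{-ith^M}$. The following lemma is a variant of the Lieb--Robinson estimate \cite{LR72}.

\begin{lemma}\label{lrLem}
Let $h$ be short-range.
\begin{itemize}
\item[(i)] For all $M$ and all local $H$, $L(\tau^M_t(H))\leq e^{4b|t|}L(H)$.
\item[(ii)] The limit $\tau_t=\lim_M\tau^M_t$ exists pointwise in norm. It is a group of automorphisms of $\fA$, and $\omega\circ\tau_t\in\cS$ for $\omega\in\cS$.
\item[(iii)] For fixed $t$ and $\epsilon>0$, with $M=\lceil N^{1+\epsilon}\rceil$, the difference $\tau_t-\tau_t^M$ tends to zero uniformly on the unit ball of $\fA_N$ as $N\to\infty$.
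\end{itemize}
\end{lemma}
\begin{proof}
We may assume $t\geq0$. If $\gamma$ and $\gamma'$ are the evolutions generated by local Hamiltonians $G$ and $G'$, differentiating $\gamma'_{t-s}\gamma_s(H)$ in $s$ gives
\begin{equation}\label{duhEq}
\|\gamma_t(H)-\gamma'_t(H)\|\leq\int_0^t\big\|[G-G',\gamma_s(H)]\big\|\,ds.
\end{equation}
Let $J_{jk}=\sum_{X\ni j,k}\|h_X\|$. This matrix is symmetric with row sums at most $b$, so its norm on $\ell^1$ and on $\ell^2$ is at most $b$. Also, $J_{jk}=0$ for $j>Rk$.

Put $v_j(t)=\partial_j\tau^M_t(H)$. Apply \eqref{duhEq} with $G=h^M$, and with $G'$ obtained from $G$ by deleting the terms that involve site $j$. The evolution $\gamma'$ preserves $\fA_{\bN\setminus\{j\}}$, and hence preserves $\partial_j$. By \eqref{commEq},
\begin{equation*}
v_j(t)\leq v_j(0)+4\int_0^t\sum_kJ_{jk}\,v_k(s)\,ds.
\end{equation*}
Iteration gives $v(t)\leq e^{4tJ}v(0)$ componentwise. Taking $\ell^2$ norms proves (i).

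Now let $H\in\fA_N$ with $\|H\|\leq1$. Then $\|v(0)\|_1\leq N$, and $J^lv(0)$ is supported in $[1,R^lN]$. Consequently, for $m\geq0$, $0\leq s\leq t$ and every $M$,
\begin{equation*}
\sum_{k>R^mN}v_k(s)\leq N\beta_m,\qquad\text{where}\quad\beta_m=\sum_{l>m}\frac{(4bt)^l}{l!}\,.
\end{equation*}
If $M'>M\geq R^{m+1}N$, every term of $h^{M'}-h^M$ is supported on sites $k>R^mN$. So \eqref{duhEq} and \eqref{commEq} give
\begin{equation*}
\|\tau^{M'}_t(H)-\tau^M_t(H)\|\leq4bt\,N\beta_m.
\end{equation*}
Thus $\tau^M_t$ converges uniformly on the unit ball of each $\fA_N$. The group law passes to the limit, and a norm limit of normal functionals is normal. This proves (ii).

For (iii), take $m=\lfloor\epsilon\log N/\log R\rfloor-1$. Since $\beta_m$ decays faster than any exponential in $m$, we have $N\beta_m\to0$.
\end{proof}

\begin{theorem}\label{dynThm}
Let $h$ and $h'$ be short-range interactions, with evolutions $\tau$ and $\tau'$, and let $g_j=\sum_{X\ni j}\|h_X-h'_X\|$. For all states $\omega,\omega'$ and all times $t$,
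\begin{itemize}
\item[(i)] $D(\omega\circ\tau_t,\,\omega'\circ\tau_t)=D(\omega,\omega')$;
\item[(ii)] $D(\omega\circ\tau_t,\,\omega\circ\tau'_t)\leq\cexp\big(\{g_j^2\}_j\big)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $D(\omega,\omega')<q<q'$. Choose $\epsilon>0$ with $(1+\epsilon)q<q'$, and put $M=\lceil N^{1+\epsilon}\rceil$. By Lemma \ref{lrLem}(i), $\tau^M_t$ maps $\cT^{q'}_N$ into $\cT^q_M$ for large $N$. By Lemma \ref{lrLem}(iii),
\begin{equation*}
\delta^{q'}_N(\omega\circ\tau_t,\omega'\circ\tau_t)\leq\delta^q_M(\omega,\omega')+o(1)\to0.
\end{equation*}
So $\tau_t$ does not increase $D$. The same holds for its inverse $\tau_{-t}$.

(ii) Let $q>\cexp(\{g_j^2\})$. Choose $\epsilon>0$ with $(1+\epsilon)\cexp(\{g_j^2\})<q$, and put $M=\lceil N^{1+\epsilon}\rceil$. For $H\in\cT^q_N$, combine \eqref{duhEq}, \eqref{commEq}, the Schwarz inequality and Lemma \ref{lrLem}(i) to obtain
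\begin{equation*}
\|\tau^M_t(H)-{\tau'}^M_t(H)\|\leq4|t|\,e^{4b|t|}\Big(\sum_{j\leq M}g_j^2\Big)^{1/2}N^{-q/2}.
\end{equation*}
The right hand side tends to zero by \eqref{expDef}. Applying Lemma \ref{lrLem}(iii) to both interactions completes the proof.
\end{proof}

\begin{example}
The bound in (ii) is sharp for every sequence $g_j\in[0,1]$. Take qubits in the state $\Phi_0$, with $h'=0$ and with $h_{\{j\}}=g_j\sigma_x$ as the only terms of $h$. At $t=1$, Proposition \ref{prodProp} applies with $\theta_j^2=4\sin^2g_j$. The distance is therefore $\cexp(\{g_j^2\})$.
\end{example}

In the branching model of \cite{L26a}, a system qubit selects one of two product unitaries acting on a product environment. Theorem \ref{dynThm} allows any environment and interacting evolutions. It bounds the separation of the two branches, and shows that a later common evolution leaves this separation unchanged.

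\section{\label{discSec}Discussion}

We close with the interpretation of $D$ and its relation to earlier work.

\begin{itemize}
\item[(A)] \textit{Noise.} Suppose that a random set of sites is tampered with, site $j$ being affected with probability $\epsilon_j$. By Lemma \ref{eraseLem}, the expectation of $H\in\cT^q_N$ changes by at most
\begin{equation*}
4\sum_j\epsilon_j\,\partial_jH\leq4N^{-q/2}\Big(\sum_{j\leq N}\epsilon_j^2\Big)^{1/2}.
\end{equation*}
Thus two branches with $D>q>0$ can be told apart, with a fixed bias and for infinitely many $N$, in the presence of any such noise with $\sum_{j\leq N}\epsilon_j^2=o(N^q)$. This reading of the exponent applies to entangled states, where the reading by overlaps does not.

\item[(B)] \textit{Mixed product states.} Here Proposition \ref{prodProp} gives the exponent of the squared trace distances. It can be smaller than the Bures exponent that \cite{L26a} obtains from optimal purifications. For $\rho_j=\mathrm{diag}(1,0)$ and $\sigma_j=\mathrm{diag}(1-j^{-1/2},j^{-1/2})$, the two values are $0$ and $1/2$.

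\item[(C)] \textit{Earlier work.} Up to a factor of $2$, $\partial_jH$ is the site dependence used to define the quantum Wasserstein distance $W_1$ \cite{DMTL21,DT23}, which takes the maximum over $j$. The $\ell^2$ norm of classical site dependences appears in McDiarmid's inequality \cite{McD89}, and $\ell^2$ transport costs in Marton's work \cite{M96}. Chazottes, Collet and Redig \cite{CCR26} study the corresponding probability metrics on classical lattice systems. Lemma \ref{sectorLem} is the standard argument for observables at infinity \cite{LR69,H72}. Mayerhofer \cite{May06} proved spherical completeness for another ultrametric defined by growth exponents, that of the Colombeau generalized numbers. Averaging over the position of a cut is familiar from the shifting technique of \cite{HM85}. What we add is the sector-invariant extension \eqref{DDef}, the gluing of arbitrary states into a pure state, and Theorems \ref{mainThm}, \ref{typeThm} and \ref{dynThm}.
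\end{itemize}

\end{document}
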